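\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Characterization of the spectra of the third-order equation\\[0.2cm]
with the three-point boundary conditions}
\end{center}
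\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We consider a third-order differential equation together with its two spectra for the conditions $y(0)=y(1)=y(2)=0$ and $y(0)=y'(0)=y(1)=0$. We give necessary and sufficient conditions for two sequences to be these spectra, with no restriction on multiplicities, and describe all the coefficients that produce them. This closes the gap in a recent theorem of Bondarenko. We then drop the second spectrum. Every complex sequence with the appropriate asymptotics is shown to be the three-point spectrum of infinitely many equations. Nevertheless, this one spectrum determines small coefficients uniquely, and on bounded sets of coefficients it determines the second spectrum once finitely many of its terms are known.

\vspace{0.7cm}

\section{Introduction}

The subject of this paper is the equation
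\begin{equation}\label{eqv}
y'''+(py)'+py'+\ii qy=\la y,\quad x\in(0,2),
\end{equation}
with real-valued $1$-periodic coefficients. For $j=1,2$, we write $(p,q)\in\W_j$ if $p\in L_j(0,1)$ and $q\in W_j^{-1}(0,1)$, that is, $q=\sigma'$ with a real $\sigma\in L_j(0,1)$. We put $\|(p,q)\|:=\min\|p+\ii\sigma\|_{L_1(0,1)}$, where the minimum is over all such $\sigma$.

Let $\mathcal L(p,q)$ and $\mathcal M(p,q)$ be the boundary value problems for \eqref{eqv} with the conditions
$$
\mathcal L\colon\ y(0)=y'(0)=y(1)=0,\qquad \mathcal M\colon\ y(0)=y(1)=y(2)=0.
$$
Their eigenvalues, repeated according to multiplicity, are denoted by $\{\la_n\}_{n\ge1}$ and $\{\mu_n\}_{n\in\mathbb Z_0}$, where $\mathbb Z_0:=\mathbb Z\setminus\{0\}$. We study two problems.

\begin{ip}\label{ip:1}
Recover $(p,q)$ from $\{\la_n\}_{n\ge1}$ and $\{\mu_n\}_{n\in\mathbb Z_0}$.
\end{ip}

\begin{ip}\label{ip:2}
Recover $(p,q)$ from $\{\mu_n\}_{n\in\mathbb Z_0}$ alone.
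\end{ip}

The inverse spectral theory for orders higher than two rests on Yurko's method of spectral mappings and on the Weyl--Yurko matrix \cite{Yur02}. Bondarenko extended this theory to distribution coefficients \cite{B21,Breg} and found explicit solvability conditions for formally self-adjoint expressions \cite{B23,B24,Bst}. These conditions require the eigenvalues of $\mathcal L$ to be simple.

The three-point spectrum comes from McKean's work \cite{McK81} on the periodic Boussinesq equation. It was studied by Badanin and Korotyaev \cite{BK21,BK24} for the equation with a real $q$ in place of $\ii q$. In \cite{BK24}, they recovered small coefficients $p\in W_2^1$, $q\in L_2$ from $\{\mu_n\}$ and a sequence of norming constants.

Inverse Problem~\ref{ip:1} was posed by Bondarenko in \cite{B26}, which is the work closest to ours. She proved uniqueness under the hypothesis $\la_n\ne-\overline{\la_k}$ $(n,k\ge1)$. She also found the asymptotics \eqref{asla}, \eqref{asmu} below and a nonlinear relation between the two spectra. Her existence theorem \cite[Theorem~1.3]{B26} needs three assumptions on top of these necessary conditions: the $\la_n$ are distinct, $\re\la_n<0$, and the remainder in \eqref{asmu} satisfies $\{\kappa_n\ln|n|\}\in l_2$. We remove all three. For Inverse Problem~\ref{ip:2}, we know of no earlier global result.

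We begin with uniqueness. A tilde marks objects that belong to a second pair $(\tilde p,\tilde q)$, and the superscript $0$ marks those for $p=q=0$. The set $K:=\{n\colon\re\la_n=0\}$ is finite. For $n\in K$, put $\al_n:=\int_0^1|C_3(x,\la_n)|^2dx$, where $C_3(x,\la_n)$ is the eigenfunction of $\mathcal L$ whose second quasi-derivative at $0$ equals $1$.

\begin{thm}\label{thm:iso}
Let $(p,q)\in\W_1$. The map $(\tilde p,\tilde q)\mapsto\{\tilde\al_n\}_{n\in K}$ is a bijection from the set of pairs in $\W_1$ having the same two spectra as $(p,q)$ onto $(0,\infty)^K$. In particular, the two spectra determine $(p,q)$ if and only if $K=\varnothing$.
\end{thm}

For example, uniqueness fails for $p=2\pi^2$, $q=0$, since $1-\cos2\pi x$ is then an eigenfunction of $\mathcal L$ for $\la=0$. The next theorem shows that nearly all of the spectrum of $\mathcal L$ is redundant.

\begin{thm}\label{thm:rig}
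Let $(p,q),(\tilde p,\tilde q)\in\W_2$ have the same three-point spectrum, and let $\|(p,q)\|\le R$, $\|(\tilde p,\tilde q)\|\le R$. Number $\la_n$ and $\tilde\la_n$ by non-decreasing modulus.
\begin{enumerate}
\item There is $N$, depending only on $R$, such that $\la_n=\tilde\la_n$ for $n\le N$ implies $\la_n=\tilde\la_n$ for all $n$.
\item There is an absolute constant $R_0>0$ such that $R\le R_0$ implies $(p,q)=(\tilde p,\tilde q)$.
\end{enumerate}
\end{thm}

In contrast to \cite{BK24}, part~2 uses no norming constants. The reason is that our $\mu_n$ are complex even for small coefficients. This agrees with the first-order formulas of \cite[Theorem~1]{BK24}.

To state the existence results, put $\nu:=2\pi/\sqrt3$, $t_n:=n+1/6$, $f^\star(\la):=\overline{f(-\overline\la)}$, and
\begin{equation}\label{prod}
\de(\la):=\frac12\prod_{n\ge1}\frac{\la_n-\la}{\la_n^0},\qquad
\Delta(\la):=\prod_{n\in\mathbb Z_0}\frac{\mu_n-\la}{\mu_n^0}.
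\end{equation}

\begin{thm}\label{thm:nsc}
Complex sequences $\{\la_n\}_{n\ge1}$ and $\{\mu_n\}_{n\in\mathbb Z_0}$ are the spectra of $\mathcal L(p,q)$ and $\mathcal M(p,q)$ for some $(p,q)\in\W_2$ if and only if the following conditions hold.
\begin{enumerate}
\item For some $p_0\in\mathbb R$ and $\{\varkappa_n\},\{\kappa_n\}\in l_2$,
\begin{align}
\la_n&=-(\nu t_n)^3+2p_0\nu t_n+n\varkappa_n,\label{asla}\\
\mu_n&=(\nu n)^3-2p_0\nu n+n\kappa_n.\label{asmu}
\end{align}
\item $\re\la_n\le0$ for all $n$. Each $\la_n$ on the imaginary axis occurs once in the first sequence and at least twice in the second.
\item The function $\bigl(\Delta\Delta^\star-(\de^\star)^3\bigr)/\de$ is entire.
\end{enumerate}
In this case $p_0=\int_0^1p\,dx$. Suppose in addition that, with real $p_1,q_0$ and $\{\varkappa_n\},\{\kappa_n\}\in l_2$,
\begin{align}
\la_n&=-(\nu t_n)^3+2p_0\nu t_n+\ii q_0-2p_1+\varkappa_n,\label{asla+}\\
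\mu_n&=(\nu n)^3-2p_0\nu n+\ii q_0+\kappa_n.\label{asmu+}
\end{align}
Then every pair with these spectra satisfies
\begin{equation}\label{smooth}
p\in W_2^1[0,1],\quad q\in L_2(0,1),\quad p(0)=p(1)=p_1,\quad\int_0^1q\,dx=q_0.
\end{equation}
\end{thm}

For distinct $\la_n$, condition~3 is the relation found in \cite{B26}. It amounts to infinitely many nonlinear equations. Our last theorem says that they can always be solved for $\{\la_n\}$, so they place no restriction on $\{\mu_n\}$.

\begin{thm}\label{thm:one}
A complex sequence $\{\mu_n\}_{n\in\mathbb Z_0}$ is the spectrum of $\mathcal M(p,q)$ for some $(p,q)\in\W_2$ if and only if it satisfies \eqref{asmu} with $p_0\in\mathbb R$ and $\{\kappa_n\}\in l_2$. For every such sequence, the set of these pairs is infinite, and $\|(p,q)\|$ is unbounded on it.
\end{thm}

Thus any finite part of the three-point spectrum can be prescribed freely, with any multiplicities. Moreover, the bound on the norms in part~2 of Theorem~\ref{thm:rig} cannot be dropped.

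The passage from the two spectra to the Weyl--Yurko matrix, and the final interpolation step in the proof of Theorem~\ref{thm:nsc}, follow \cite{B26}. We start from the existence theorem of \cite{B23} for simple eigenvalues. Multiple eigenvalues are reached by a rank-two Darboux transformation, written in the form due to A.~Sakhnovich \cite{Sakh10}. The logarithm is removed by means of the discrete Hilbert transform. For Theorems~\ref{thm:rig} and~\ref{thm:one}, we treat condition~3 as a fixed-point equation for $\{\la_n\}$ and show that it is contractive at large indices.

Section~\ref{sec:prelim} contains the quoted results and the algebraic tools, and Section~\ref{sec:as} contains the estimates. Theorems~\ref{thm:iso} and~\ref{thm:rig} are proved in Section~\ref{sec:uniq}, Theorem~\ref{thm:nsc} in Section~\ref{sec:ex}, and Theorem~\ref{thm:one} in Section~\ref{sec:one}.

\smallskip

We use the following conventions.
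\begin{itemize}
\item $e_1,e_2,e_3$ is the standard basis of $\mathbb C^3$, and $A^*$ is the conjugate transpose of $A$.
\item A dot means $d/d\la$. The norm of a sequence is its $l_2$-norm.
\item $C$ and $c$ are positive constants that may change from line to line.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Fix $\sigma$, put $w:=p+\ii\sigma$, and extend $w$ periodically. Adding constants to $\sigma$ on $(0,1)$ and on $(1,2)$ affects neither spectrum, because $y(1)=0$. In the regularization of Mirzoev and Shkalikov \cite{MS19}, equation \eqref{eqv} is the system
\begin{equation}\label{sys}
Y'=(F+\la E)Y,\qquad
F:=\begin{bmatrix}0&1&0\\-w&0&1\\0&-\overline w&0\end{bmatrix},\quad E:=e_3e_1^T,
\end{equation}
for the absolutely continuous column $Y=(y,y',y^{[2]})^T$, $y^{[2]}:=y''+wy$. Let $C_k(x,\la)$ be the solution $y$ with $Y(0)=e_k$. Define the monodromy matrix $T(\la)$ by $Y(1)=T(\la)Y(0)$. It is entire of order at most $1/3$, and $\det T=1$.

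Let $J$ be the antidiagonal matrix with the entries $1,-1,1$. Since $F^*J=-JF$ and $JE=E^*J=e_1e_1^T$, solutions $Y$ and $Z$ of \eqref{sys} with the parameters $\la$ and $\mu$ satisfy
\begin{equation}\label{lagr}
(Z^*JY)'=(\la+\overline\mu)\,\overline z\,y.
\end{equation}
For $\mu=-\overline\la$, this gives
\begin{equation}\label{inv}
(T^{-1})_{jk}=(-1)^{j+k}\,T^\star_{4-k,4-j}.
\end{equation}

The characteristic function of $\mathcal L$ is $\de=T_{13}$. The characteristic function $\Delta$ of $\mathcal M$ is the determinant with the rows $e_1^T$, $e_1^TT$, $e_1^TT^2$, or equivalently with the rows $e_1^TT^{-1}$, $e_1^T$, $e_1^TT$. By \eqref{inv}, we recover the formula of \cite[Lemma~4.1]{B26}:
\begin{equation}\label{Delta}
\Delta=T_{12}\de^\star+T_{23}^\star\de.
\end{equation}
Comparing \eqref{inv} with the cofactor formula for $T^{-1}$, we get
\begin{equation}\label{cof}
\de^\star=T_{12}T_{23}-\de\,T_{22},\qquad T_{12}^\star=T_{11}T_{23}-\de\,T_{21}.
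\end{equation}
Put
$$
m:=\frac{T_{12}}{\de},\qquad g:=\frac{T_{11}}{\de},\qquad
\Psi:=\frac{\Delta}{\de\de^\star}=m+\Bigl(\frac{T_{23}}{\de}\Bigr)^\star.
$$
The equality $(TT^{-1})_{13}=0$ reads
\begin{equation}\label{gg}
g+g^\star=mm^\star.
\end{equation}
The Weyl--Yurko matrix $M$ is the lower-triangular matrix with unit diagonal whose $k$th column is $Y(0)$ for a solution with the first $3-k$ entries of $Y(1)$ equal to zero. By \eqref{inv},
\begin{equation}\label{WY}
M_{21}=-m^\star,\qquad M_{31}=g^\star,\qquad M_{32}=-m.
\end{equation}

We rely on three known results.

\begin{prop}[\cite{B21,Breg}]\label{prop:uniq}
If two pairs in $\W_1$ have the same Weyl--Yurko matrix for some choice of $\sigma$ and $\tilde\sigma$, then they coincide.
\end{prop}

\begin{prop}[{\cite{Bas,B23}, \cite[Section~3]{B26}}]\label{prop:as}
For $(p,q)\in\W_1$, the characteristic functions are given by \eqref{prod}. For $(p,q)\in\W_2$, the relations \eqref{asla} and \eqref{asmu} hold with $p_0=\int_0^1p\,dx$ and $l_2$ remainders. Under \eqref{smooth}, the relation \eqref{asmu+} holds as well.
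\end{prop}

\begin{prop}[{\cite[Theorem~2.5]{B23} and \cite{Bst}; see \cite[Proposition~2.4]{B26}}]\label{prop:ex}
Let the numbers $\la_n$ be distinct, satisfy \eqref{asla}, and have $\re\la_n<0$. Let $\be_n\ne0$ and
\begin{equation}\label{asbe}
\be_n=3\la_n(1+\eta_n/n),\quad\{\eta_n\}\in l_2.
\end{equation}
Then there is $(p,q)\in\W_2$ such that $\mathcal L(p,q)$ has the spectrum $\{\la_n\}$ and $\Res_{\la=\la_n}m=\be_n$. This pair satisfies \eqref{smooth} if \eqref{asla+} holds and
\begin{equation}\label{asbe+}
\be_n=3\la_n\Bigl(1+\frac{p_0+p_1}{2\pi^2n^2}+\frac{\eta_n}{n^2}\Bigr),\quad\{\eta_n\}\in l_2.
\end{equation}
\end{prop}

We also use the Phragm\'en--Lindel\"of principle in this form: if a quotient of entire functions of order at most $1/3$ is entire and is $o(|\la|)$ along a ray, then it is constant.

\begin{lem}\label{lem:str}
Let $(p,q)\in\W_1$. Then conditions 2 and 3 of Theorem~\ref{thm:nsc} hold. The function $m$ has no poles in $\re\la\ge0$, and $\Psi-m$ has no poles in $\re\la\le0$. For $n\in K$, the residue of $g$ at $\la_n$ is $1/\al_n$.
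\end{lem}

\begin{proof}
Integrating \eqref{lagr} for $y=z=C_3(\cdot,\la_n)$ gives
$$
2\re\la_n\int_0^1|C_3(x,\la_n)|^2dx=-|T_{23}(\la_n)|^2.
$$
So $\re\la_n\le0$. If $n\in K$, then $T_{23}(\la_n)=0$, and $T_{12}(\la_n)=0$ by \eqref{cof}. Thus $T(\la_n)$ is lower triangular, and \eqref{inv} yields $T_{11}(\la_n)\overline{T_{33}(\la_n)}=1$. Now integrate \eqref{lagr} for $z=C_3(\cdot,\la_n)$, $y=C_3(\cdot,\la)$, divide by $\la-\la_n$, and let $\la\to\la_n$. We obtain $\overline{T_{33}(\la_n)}\,\dot\de(\la_n)=\al_n$. Hence $\la_n$ is a simple zero of $\de$, and the residue of $g$ is $1/\al_n$.

It follows that $T_{12}/\de$ and $T_{23}/\de$ have no poles in $\re\la\ge0$, which proves the claims on $m$ and $\Psi-m$. In particular, $\Psi$ has no poles on the imaginary axis, so $\Delta$ vanishes at least to second order at $\la_n$, $n\in K$. Finally, \eqref{Delta} and \eqref{cof} give $\Delta\Delta^\star\equiv T_{12}T_{23}(\de^\star)^2\equiv(\de^\star)^3$ modulo $\de$.
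\end{proof}

The next lemma adapts the generalized B\"acklund--Darboux transformation \cite{Sakh10} to \eqref{sys}. A hat marks the objects of the transformed equation.

\begin{lem}\label{lem:darb}
Let $A$ be a constant diagonal $r\times r$ matrix, let $Y$ be a $3\times r$ solution of $Y'=FY+EYA$ on $[0,1]$, and let $f:=e_1^TY$. Let $G(x)$ be Hermitian and invertible on $[0,1]$, with
\begin{equation}\label{G}
G'=f^*f,\qquad A^*G+GA=Y^*JY.
\end{equation}
Put $S:=YG^{-1}Y^*$ and
$$
P(x,\la):=I-YG^{-1}(\la+A^*)^{-1}Y^*J,\qquad \hat w:=w+3S_{21}-\tfrac32S_{11}^2.
$$
Suppose that $S_{11}=S_{21}=0$ at $x=0$ and $x=1$. Then
\begin{equation}\label{That}
\hat T(\la)P(0,\la)=P(1,\la)T(\la),\qquad \det P=\frac{\det(\la-A)}{\det(\la+A^*)}.
\end{equation}
The passage from $w$ to $\hat w$ preserves $\W_1$, $\W_2$, and the properties \eqref{smooth}.
\end{lem}

By \eqref{lagr}, each entry of the second identity in \eqref{G} needs to be checked at one point only.

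\begin{proof}
Put $U:=YG^{-1}$, $V:=Y^*J$, $u:=S_{11}$, $\zeta:=S_{21}$, and
$$
F_1:=F+ESJ-SJE=\begin{bmatrix}-u&1&0\\-w-\zeta&0&1\\ \overline{S_{31}}-S_{31}&-\overline w-\overline\zeta&u\end{bmatrix}.
$$
We have $V'=-VF+A^*VE$. By \eqref{G}, $YAG^{-1}=SJU-UA^*$, and so $U'=F_1U-EUA^*$. These two equations give $P'=(F_1+\la E)P-P(F+\la E)$. Differentiating $S$, we find
$$
u'=\zeta+\overline\zeta-u^2,\qquad\zeta'=S_{31}+S_{22}-u(w+\zeta).
$$
Since $u$ and $S_{22}$ are real, an entrywise comparison shows that
$$
L:=\begin{bmatrix}1&0&0\\-u&1&0\\u^2/2+\zeta-\overline\zeta&-u&1\end{bmatrix}
\quad\text{satisfies}\quad L'+LF_1=\hat FL,\quad LE=EL.
$$
Thus $LP$ maps solutions of \eqref{sys} to solutions of the system with $\hat w$. As $L(0)=L(1)=I$, the first formula in \eqref{That} follows. The second follows from $\det P=\det\bigl(I-(\la+A^*)^{-1}VU\bigr)$ and $VU=A^*+GAG^{-1}$. Lastly, $\hat w-w$ is absolutely continuous, vanishes at $0$ and $1$, and lies in $W_2^1$ when $w\in L_2$.
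\end{proof}

\section{Asymptotics}\label{sec:as}

We first record standard bounds, keeping track of their uniformity in $(p,q)$.

\begin{lem}\label{lem:T}
Let $\la=\rho^3$, $|\arg\rho|\le\pi/3$, $|\rho|\ge1$, and $\|w\|_{L_1}\le R$. Then
\begin{equation}\label{estT}
|T^0_{jk}|\le|\rho|^{j-k}e^{\re\rho},\qquad|T_{jk}-T^0_{jk}|\le R\,e^R\,|\rho|^{j-k-1}e^{\re\rho}.
\end{equation}
As $\la\to\pm\ii\infty$, we have $\de(\la)\ne0$, $m=\rho+o(1)$, $g=O(\rho^2)$, and $\Psi=O(\rho)$.
\end{lem}

\begin{proof}
Conjugation by $\Omega:=\diag(1,\rho,\rho^2)$ turns the matrix of \eqref{sys} into $\rho\,\mathcal C+\rho^{-1}(F-F^0)$, where $\mathcal C:=F^0+E$ is a cyclic permutation matrix. We have $\|e^{x\rho\mathcal C}\|=e^{x\re\rho}$ for $x\ge0$. So the $l$th term of the iteration series for $\Omega^{-1}T\Omega$ has norm at most $e^{\re\rho}(R/|\rho|)^l/l!$. This proves \eqref{estT}.

For $\arg\rho=\pm\pi/6$, we have $e^{x\rho\mathcal C}=e^{x\rho}\bigl(\Pi+O(e^{-c|\rho|x})\bigr)$, where all entries of $\Pi$ equal $1/3$. Also $\Pi(F-F^0)\Pi=-\frac23p\,\Pi$. Dominated convergence in the term $l=1$ gives
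$$
T_{1k}=\frac13\rho^{1-k}e^\rho\Bigl(1-\frac2{3\rho}\int_0^1p\,dx+o(\rho^{-1})\Bigr),\quad k=1,2,3.
$$
Together with \eqref{estT} for $T_{23}$, this implies the remaining claims.
\end{proof}

Near the negative half-axis we use the variable $s$ defined by $\la=\Lambda(s):=-(\nu s)^3$. Put $r=\nu s$, $\om=e^{2\pi\ii/3}$, and $z_\pm=e^{(-\sqrt3\pm\ii)\pi s}$. Solving $y'''=\la y$, we get
\begin{equation}\label{free}
\begin{gathered}
\de^0(-r^3)=\frac{e^{r/2}}{3r^2}\Bigl(2\sin\bigl(\pi s-\tfrac\pi6\bigr)+e^{-\sqrt3\pi s}\Bigr),\qquad
\de^0(r^3)=\frac{e^r}{3r^2}(1+\om z_++\overline\om z_-),\\
\Delta^0(\pm r^3)=\frac{2e^{3r/2}}{3\sqrt3\,r^3}(1-z_+)(1-z_-)\sin\pi s.
\end{gathered}
\end{equation}
Thus $\mu_n^0=(\nu n)^3$. For real $s\ge1.16$, we have $|z_\pm|=e^{-\sqrt3\pi s}<0.002$. Hence $\de^0(\Lambda(s))$ has a real zero $s_n^0$ with $|s_n^0-t_n|<0.0005$ for each $n\ge1$. By \eqref{asla} there are no other zeros, so $\la_n^0=\Lambda(s_n^0)$. Put
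\begin{equation}\label{Q0}
Q^0(s):=\frac{\Delta^0\Delta^{0\star}}{(\de^{0\star})^3}(\Lambda(s))
=4\sin^2\pi s\;\frac{(1-z_+)^2(1-z_-)^2}{(1+\om z_++\overline\om z_-)^3}.
\end{equation}
By Lemma~\ref{lem:str}, $Q^0(s_n^0)=1$. Taking the logarithmic derivative and using $|dz_\pm/ds|=2\pi|z_\pm|$, we obtain
\begin{equation}\label{dQ0}
\frac{dQ^0}{ds}(s_n^0)\ge2\pi\Bigl(\cot\pi s_n^0-\frac{10\cdot0.002}{1-0.004}\Bigr)\ge2\pi(1.725-0.021)=3.408\,\pi,\quad n\ge1.
\end{equation}

\begin{lem}\label{lem:prod}
Let $\{\mu_n\}$ and $\{\tilde\mu_n\}$ be any sequences satisfying \eqref{asmu} with the same $p_0$. Define $\Delta$ and $\tilde\Delta$ by \eqref{prod}.
\begin{enumerate}
\item $\Delta/\tilde\Delta=1+O(|\la|^{-1/2})$ as $\la\to\ii\infty$.
\item $(\Delta/\Delta^0)(\Lambda(s))=1+O(|s|^{-1}\ln|s|)$ as $\re s\to+\infty$, $|\im s|\le1$, $\dist(s,\mathbb Z)\ge1/12$.
\item Let $j\in\{0,1\}$ and $\mu_n-\tilde\mu_n=n^{1-j}\xi_n$, $\{\xi_n\}\in l_2$. If $\{\la_k\}$ satisfies \eqref{asla}, then $(\Delta/\tilde\Delta)(\la_k)=1+k^{-1-j}\eta_k$ for large $k$, where $\{\eta_k\}\in l_2$.
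\end{enumerate}
\end{lem}

\begin{proof}
We have $\Delta/\tilde\Delta=\prod(1+d_n)$, where $d_n:=(\mu_n-\tilde\mu_n)/(\tilde\mu_n-\la)$. For large imaginary $\la$, the Cauchy--Schwarz inequality gives
$$
\sum|d_n|\le C\Bigl(\sum n^2(|n|^3+|\la|)^{-2}\Bigr)^{1/2}\le C|\la|^{-1/2}.
$$
This proves part~1. In part~2, we have $\mu_n-\mu_n^0=O(n)$ and
\begin{equation}\label{low}
|n^3+s^3|\ge c\,|n+s|\,(|n|+|s|)^2.
\end{equation}
So the corresponding sum is at most $C\sum|n+s|^{-1}(|n|+|s|)^{-1}\le C|s|^{-1}\ln|s|$.

In part~3, let $\la=\la_k$. Then $\tilde\mu_n-\la_k=\nu^3(n^3+t_k^3)+O(|n|+k)$. The homogeneous function $t^{1+j}n^{1-j}/(n^2-nt+t^2)$ equals $(-1)^{1-j}/3+O\bigl(|n+t|/(|n|+t)\bigr)$ for $t>0$. Using \eqref{low}, we get for large $k$
$$
\nu^3t_k^{1+j}d_n=\xi_n\left(\frac{(-1)^{1-j}}{3(n+k+1/6)}+O\Bigl(\frac1{|n|+k}\Bigr)+O\Bigl(\frac1{(n+k+1/6)^2}\Bigr)\right).
$$
All three kernels define bounded operators in $l_2$. The first is a discrete Hilbert transform, the second is covered by Hilbert's inequality (see \cite{HLP}), and the third is dominated by a summable function of $n+k$. Hence $\{k^{1+j}\sum_nd_n\}_k\in l_2$. Moreover, $\sum_n|d_n|\le Ck^{-1-j}$ by the Cauchy--Schwarz inequality. Therefore $\prod(1+d_n)=1+\sum d_n+O(k^{-2-2j})$, and part~3 follows.
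\end{proof}

The lemma also applies to $\Delta^\star$, which is the product \eqref{prod} for the sequence $\{-\overline{\mu_{-n}}\}$.

Now we rewrite condition~3. Let $\de$ and $\tilde\de$ be the products \eqref{prod} with the zeros $\Lambda(s_k)$ and $\Lambda(\tilde s_k)$. Put
\begin{equation}\label{QB}
Q(s):=\frac{\Delta\Delta^\star}{(\tilde\de^\star)^3}(\Lambda(s)),\qquad
B(s):=\frac{\de^\star}{\tilde\de^\star}(\Lambda(s))=\prod_{k\ge1}\frac{s^3+\overline{s_k}^{\,3}}{s^3+\overline{\tilde s_k}^{\,3}}.
\end{equation}
Then
\begin{equation}\label{fix}
\bigl(\Delta\Delta^\star-(\de^\star)^3\bigr)(\Lambda(s))=\tilde\de^\star(\Lambda(s))^3\,\bigl(Q(s)-B(s)^3\bigr).
\end{equation}
Let $\ell(s,t):=\ln(1+t^3/s^3)$, with the principal branch. The logarithm of the $k$th factor of $B$ is
$$
h_k(s):=\ell(s,\overline{s_k})-\ell(s,\overline{\tilde s_k}).
$$

\begin{lem}\label{lem:key}
Let $N\ge0$. Suppose that $|s_k-t_k|\le10^{-3}$ and $|\tilde s_k-t_k|\le10^{-3}$ for $k>N$, and that $v:=\{t_k(s_k-\tilde s_k)\}_{k>N}\in l_2$. Then
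$$
\Bigl\|\Bigl\{t_n\sum_{k>N}h_k(s_n)\Bigr\}_{n>N}\Bigr\|\le\frac{9\pi}8\|v\|.
$$
\end{lem}

\begin{proof}
We have $\partial_t\ell=3t^2/(s^3+t^3)$ and $1.001^2/(2-1.001^3)<1.006$. Hence
\begin{equation}\label{hk}
t_n|h_k(s_n)|\le3\cdot1.006\,H_{nk}|v_k|,\qquad H_{nk}:=\frac{t_nt_k}{t_n^3+t_k^3}.
\end{equation}
Let $I_k:=[t_k-\frac12,t_k+\frac12]$. For $\gamma=-1/2$ and $\gamma=5/2$, the quantity $t_k^{-\gamma}\int_{I_k}t^\gamma dt$ decreases in $k$ by convexity. For $k=1$ it equals $1.025\ldots$ and $1.114\ldots$, respectively. So the integral of $(t_n^3+t^3)t^{-1/2}$ over $I_k$ is at most $1.115\,(t_n^3+t_k^3)t_k^{-1/2}$. The Cauchy--Schwarz inequality on each $I_k$ now gives
$$
\sum_kH_{nk}t_k^{-1/2}\le1.115\,t_n\int_0^\infty\frac{t^{1/2}dt}{t_n^3+t^3}=1.115\,\frac\pi3\,t_n^{-1/2}.
$$
By Schur's test, $\|H\|\le1.115\,\pi/3$. It remains to note that $1.006\cdot1.115<9/8$.
\end{proof}

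The contraction comes from the fact that $3\cdot9\pi/8=3.375\,\pi$ is smaller than the bound in \eqref{dQ0}.

\section{Uniqueness}\label{sec:uniq}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let two pairs have the same two spectra and the same $\al_n$, $n\in K$. By \eqref{prod}, $\de=\tilde\de$ and $\Psi=\tilde\Psi$. By Lemma~\ref{lem:str}, $m-\tilde m$ has no poles in either closed half-plane. By Lemma~\ref{lem:T}, it tends to zero as $\la\to\ii\infty$. Hence $m=\tilde m$.

Now \eqref{gg} shows that $\varphi:=g-\tilde g$ satisfies $\varphi=-\varphi^\star$. This function has no poles in $\re\la>0$, and therefore none in $\re\la<0$. On the imaginary axis, $g$ and $\tilde g$ have simple poles with equal residues. Thus $\varphi$ is entire and is $O(|\la|^{2/3})$ on a ray, so it is an imaginary constant. Replacing $\sigma$ by $\sigma+\tau$, $\tau\in\mathbb R$, replaces $C_1$ by $C_1-\ii\tau C_3$ and keeps $C_2$ and $C_3$. It therefore subtracts $\ii\tau$ from $g$, and we may assume $\varphi=0$. By \eqref{WY} and Proposition~\ref{prop:uniq}, the two pairs coincide.

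For surjectivity we use an analogue of the classical change of one norming constant (cf.\ \cite{PT87}). Fix $n\in K$. Apply Lemma~\ref{lem:darb} with $r=1$, $A=\la_n$, $Y(0)=e_3$, and $G=\tau+\int_0^x|f|^2$, where $\tau>0$ or $\tau<-\al_n$. Its hypotheses hold, since $G\ne0$ and $f(0)=f(1)=0$. As $Y(1)$ is a multiple of $e_3$, the first two rows of $P(1,\la)$ are those of $I$. Also, $P(0,\la)^{-1}=I+E/(\tau(\la-\la_n))$. By \eqref{That}, the entries $T_{12}$, $T_{13}$, $T_{23}$ do not change, and
$$
\hat g=g+\frac1{\tau(\la-\la_n)}.
$$
By \eqref{Delta}, both spectra are preserved. By Lemma~\ref{lem:str}, $1/\hat\al_n=1/\al_n+1/\tau$, and the other $\al_k$ are preserved. Thus $\al_n$ can be changed to any other positive number. Doing this for each $n\in K$ completes the proof.
\end{proof}

The numbers $1/\al_n$ are the additional weight numbers $\gamma_n$ that were introduced in \cite{B23} for simple spectra.

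\begin{proof}[Proof of Theorem~\ref{thm:rig}]
We treat both parts together. In part~1, $R$ is fixed and $N\to\infty$. In part~2, $N=0$ and $R\to0$. The symbol $o(1)$ refers to the respective limit and is uniform in $n>N$ and in the pairs considered. In both cases $R/n=o(1)$.

Let $D_n:=\{|s-t_n|\le1/12\}$. By \eqref{free}, $|\de^0|\ge c|\rho|^{-2}e^{\re\rho}$ on the curves $\Lambda(\partial D_n)$ and on the circles $|\la|=\nu^3(n+2/3)^3$, $n\ge1$. By \eqref{estT} and Rouch\'e's theorem, $\la_n=\Lambda(s_n)$ and $\tilde\la_n=\Lambda(\tilde s_n)$ with $s_n,\tilde s_n\in D_n$ for $n>N$. Evaluating \eqref{estT} at these zeros and using \eqref{free}, we get
\begin{equation}\label{loc}
|s_n-s_n^0|+|\tilde s_n-s_n^0|\le CR/n,\quad n>N.
\end{equation}
The three-point spectrum determines $p_0$. So \eqref{asla} shows that $v:=\{t_n(s_n-\tilde s_n)\}_{n>N}\in l_2$.

Define $Q$ and $B$ by \eqref{QB}. The factors of $B$ with $k\le N$ equal $1$. Both pairs satisfy condition~3 with the same $\Delta$, so
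$$
Q(\tilde s_n)=1,\qquad Q(s_n)=B(s_n)^3=e^{3b_n},\qquad b_n:=\sum_{k>N}h_k(s_n).
$$
By \eqref{hk} and \eqref{loc}, $|b_n|\le CR\sum_kk/(n^3+k^3)\le CR/n=o(1)$.

By \eqref{Delta}, \eqref{estT} and \eqref{free}, $Q=Q^0+O(R/n)$ on $D_n$. Cauchy's estimates then give $dQ/ds=(dQ^0/ds)(s_n^0)+o(1)$ on the segment $[s_n,\tilde s_n]$. In view of \eqref{dQ0},
$$
3.4\,\pi\,|s_n-\tilde s_n|\le|e^{3b_n}-1|\le(3+o(1))|b_n|.
$$
Lemma~\ref{lem:key} yields $3.4\|v\|\le(3.375+o(1))\|v\|$. Hence $v=0$ when $N$ is large enough or $R$ is small enough, respectively. This proves part~1. In part~2, \eqref{loc} also shows that $K=\varnothing$, and Theorem~\ref{thm:iso} applies.
\end{proof}

\section{Existence}\label{sec:ex}

We first extend Proposition~\ref{prop:ex} to multiple and imaginary eigenvalues.

\begin{lem}\label{lem:ex}
Let $\{\la_n\}$ satisfy \eqref{asla} and $\re\la_n\le0$, and let no term on the imaginary axis be repeated. For each value $z$ with $\re z<0$ that occurs $k_z\ge1$ times in $\{\la_n\}$, let $\pi_z$ be a principal part at $z$ of exact order $k_z$. Suppose that $\pi_{\la_n}=\be_n/(\la-\la_n)$ for large $n$, where $\be_n$ satisfy \eqref{asbe}. Then there is $(p,q)\in\W_2$ such that $\mathcal L(p,q)$ has the spectrum $\{\la_n\}$ and $m$ has the principal parts $\pi_z$. Under \eqref{asla+} and \eqref{asbe+}, the pair can be chosen to satisfy \eqref{smooth}.
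\end{lem}

\begin{proof}
We use induction on the finite number $\#K+\sum_z(k_z-1)$. If it is zero, Proposition~\ref{prop:ex} applies. Otherwise the sequence has a term $a$ such that
$$
\text{(A) $\re a<0$ and $k_a\ge2$,}\qquad\text{or}\qquad\text{(B) $\re a=0$.}
$$
Choose $b\notin\{\la_n\}$ with $\re b<0$, and put
$$
\theta(\la):=\frac{(\la-b)(\la+\overline a)}{(\la-a)(\la+\overline b)}.
$$
In the open left half-plane, the only zero of $\theta$ is $b$, and its only pole is $a$ in case~(A).

Form new data as follows. Replace one copy of $a$ by $b$. Prescribe the principal part $1/(\la-b)$ at $b$, and the principal part of $\pi_z/\theta$ at every other value $z$ with $\re z<0$. The orders match the new multiplicities. The relations \eqref{asbe} and \eqref{asbe+} are preserved, because $\theta(\la_n)=1+O(n^{-3})$. By the induction hypothesis, the new data belong to some pair. Let $w,T,\de,m$ refer to that pair. We shall move its eigenvalue $b$ to $a$.

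Take $A=\diag(a,-\overline b)$ and $Y=[Y_1,Y_2]$ in Lemma~\ref{lem:darb}, with $Y_2(1)=e_3$ and
$$
\text{(A)}\ \ Y_1(0)=e_2+\tau e_3,\ \ \gamma:=-\frac1{2\re a};\qquad
\text{(B)}\ \ Y_1(0)=e_3,\ \ \gamma:=1.
$$
The number $\tau\in\mathbb C$ will be chosen later. By \eqref{inv}, $f_2(0)=\overline{\de(b)}=0$, so $f(0)=0$. Moreover, $f_1(1)\ne0$. Indeed, in case~(A) we have $\de(a)=0\ne\de^\star(a)$, so $f_1(1)=T_{12}(a)\ne0$ by \eqref{cof}. In case~(B), $f_1(1)=\de(a)\ne0$. Put
$$
G_{11}:=\gamma+\int_0^x|f_1|^2,\qquad G_{22}:=-\int_x^1|f_2|^2,\qquad G_{21}=\overline{G_{12}}:=\frac{Y_2^*JY_1}{a-b}.
$$
Then \eqref{G} holds. For $x<1$, we have $G_{11}>0>G_{22}$. For $x=1$, we have $G_{22}=0$ and $G_{21}=f_1(1)/(a-b)\ne0$. Thus $\det G<0$ on $[0,1]$.

At $x=1$, we have $fG^{-1}=(0,\,a-b)$. So the first row of $S(1)$ is $(a-b)e_3^T$, and the first row of $P(1,\la)$ is $\frac{\la-a}{\la-b}e_1^T$. At $x=0$, the first row of $S$ vanishes. Hence Lemma~\ref{lem:darb} applies. Since $f(0)=0$, the matrix $P(0,\la)$ has the first row $e_1^T$ and the third column $e_3$. Therefore $P_{22}(0,\la)=\det P=1/\theta$. The entries $(1,3)$ and $(1,2)$ of \eqref{That} now give
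$$
\hat\de=\frac{\la-a}{\la-b}\,\de,\qquad\hat m=\theta\,\bigl(m-P_{32}(0,\cdot)\bigr).
$$
So the transformed pair has the spectrum $\{\la_n\}$. The function $P_{32}(0,\cdot)$ can have poles only at $b$ and $-\overline a$. Hence $\hat m$ has the required principal part $\pi_z$ for each $z\ne a$. This settles case~(B).

In case~(A), \eqref{G} implies $P(0,a)Y_1(0)=0$, so $P_{32}(0,a)=-\tau$. The function $\theta m-\pi_a$ has at most a simple pole at $a$, and its residue $c_0$ does not depend on $\tau$. Thus $\hat m-\pi_a$ has at most a simple pole at $a$, with the residue $c_0+\tau\Res_{\la=a}\theta$. A suitable $\tau$ makes this residue zero. The regularity claims follow from Lemma~\ref{lem:darb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nsc}]
Necessity and the formula for $p_0$ follow from Proposition~\ref{prop:as} and Lemma~\ref{lem:str}.

Conversely, assume conditions 1--3. Define $\de$ and $\Delta$ by \eqref{prod}, and put $\Psi:=\Delta/(\de\de^\star)$. Let $z$ be a zero of $\de$ of multiplicity $k_z$ with $\re z<0$. Then $\de^\star(z)\ne0$ by condition~2, and so $\Delta(z)\ne0$ by condition~3. Hence the principal part $\pi_z$ of $\Psi$ at $z$ has exact order $k_z$. For large $n$, the residue of $\Psi$ at $\la_n$ is
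$$
\be_n=\frac{\Delta(\la_n)}{\dot\de(\la_n)\de^\star(\la_n)}.
$$

To find the asymptotics of $\be_n$, apply Lemma~\ref{lem:ex} to $\{\la_n\}$ and to any admissible principal parts with residues $\tilde\be_n$ satisfying \eqref{asbe}. We get a pair $(\tilde p,\tilde q)\in\W_2$ with $\tilde\de=\de$. By Lemma~\ref{lem:str}, $\tilde\be_n$ is the residue of $\tilde\Psi$, so $\be_n/\tilde\be_n=(\Delta/\tilde\Delta)(\la_n)$. By Proposition~\ref{prop:as}, $\{\tilde\mu_n\}$ satisfies \eqref{asmu} with the same $p_0$. Part~3 of Lemma~\ref{lem:prod} with $j=0$ gives \eqref{asbe} for $\be_n$. If \eqref{asla+} and \eqref{asmu+} hold, choose $\tilde\be_n$ satisfying \eqref{asbe+} and $(\tilde p,\tilde q)$ satisfying \eqref{smooth}. Then $\{\mu_n-\tilde\mu_n\}\in l_2$, and the case $j=1$ gives \eqref{asbe+} for $\be_n$.

We may now apply Lemma~\ref{lem:ex} to $\{\la_n\}$ and $\{\pi_z\}$. Let $(p,q)$ be the resulting pair. Let $\Delta^\diamond$ be the characteristic function of $\mathcal M(p,q)$, and put $\Psi^\diamond:=\Delta^\diamond/(\de\de^\star)$. We claim that $\Psi-\Psi^\diamond$ is entire.

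By Lemma~\ref{lem:str}, it has no poles in $\re\la<0$. In other words, $\Delta\equiv\Delta^\diamond$ modulo $(\la-z)^{k_z}$ for each $z$ as above. Both $\Delta$ and $\Delta^\diamond$ satisfy condition~3, and $\Delta(z)\ne0$. Hence $\Delta^\star\equiv\Delta^{\diamond\star}$ modulo $(\la-z)^{k_z}$, and there are no poles in $\re\la>0$. On the imaginary axis, neither $\Psi$ nor $\Psi^\diamond$ has poles, by condition~2. This proves the claim.

By Lemmas~\ref{lem:T} and~\ref{lem:prod},
$$
\Psi-\Psi^\diamond=\Psi^\diamond\,(\Delta/\Delta^\diamond-1)=O(|\la|^{1/3-1/2}),\quad\la\to\ii\infty.
$$
Therefore $\Delta=\Delta^\diamond$, and $\{\mu_n\}$ is the spectrum of $\mathcal M(p,q)$.

Under \eqref{asla+} and \eqref{asmu+}, the pair just constructed can be chosen to satisfy \eqref{smooth}. By the proof of Theorem~\ref{thm:iso}, every other solution is obtained from it by finitely many transformations of Lemma~\ref{lem:darb}. These preserve \eqref{smooth}.
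\end{proof}

\section{Three-point spectrum}\label{sec:one}

In this section, we prove Theorem~\ref{thm:one}. Necessity is contained in Proposition~\ref{prop:as}. Let $\{\mu_n\}$ satisfy \eqref{asmu}, and define $\Delta$ by \eqref{prod}. We construct a sequence $\{\la_n\}$ that satisfies the conditions of Theorem~\ref{thm:nsc}.

Take $\tilde p\equiv p_0$, $\tilde q=0$, and write $\tilde\la_k=\Lambda(\tilde s_k)$ with $\tilde s_k=t_k+O(1/k)$. Define $Q$ by \eqref{QB}. Let $N$ be a large multiple of $6$, and let
$$
\Sigma:=\{s\colon\re s\ge N,\ |\im s|\le1\}.
$$
Below, constants do not depend on $N$, and $o(1)$ refers to $N\to\infty$. The function $Q$ is analytic in $\Sigma$. By \eqref{estT}, \eqref{Q0} and part~2 of Lemma~\ref{lem:prod},
\begin{equation}\label{Q1}
Q(s)=4\sin^2\pi s+O(|s|^{-1}\ln|s|),\quad s\in\Sigma,\ \dist(s,\mathbb Z)\ge1/12.
\end{equation}
Condition~3 for $(\tilde p,\tilde q)$ gives $Q(\tilde s_n)=\bigl(\Delta\Delta^\star/(\tilde\Delta\tilde\Delta^\star)\bigr)(\tilde\la_n)$. So, by part~3 of Lemma~\ref{lem:prod},
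\begin{equation}\label{Q2}
\bigl\|\{t_n(Q(\tilde s_n)-1)\}_{n>N}\bigr\|\le C.
\end{equation}

By \eqref{fix}, we need points $s_k$ that are zeros of $Q-B^3$, where $B$ is built from the same points. We know nothing about $Q$ for small $s$, so we place all $s_k$ in $\Sigma$. There is room for this, because $Q-B^3$ will have two zeros near each integer. These two zeros may collide, so near each integer up to $N^2$ we take either both or neither. We take both near the points of
$$
\mathcal J:=\{N+1,\dots,5N\}\cup\{j\colon8N<j\le N^2,\ j\equiv2,4,5\ (\mathrm{mod}\ 6)\}.
$$
Let $j_1\le j_2\le\dots\le j_{N^2}$ list the elements of $\mathcal J$, each twice. Then $j_k=N+\lceil k/2\rceil$ for $k\le8N$, and $|j_k-k|\le1$ for $k>8N$. The residues $2,4,5$ are chosen so that
\begin{equation}\label{block}
\sum_{k=6l+1}^{6l+6}j_k=36l+22=\sum_{k=6l+1}^{6l+6}t_k,\qquad8N\le6l<N^2.
\end{equation}

Let $\mathcal X$ be the set of complex collections $\xi=\bigl(\{a_j,b_j\}_{j\in\mathcal J},\,\{v_n\}_{n>N^2}\bigr)$ with
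$$
|a_j|\le j^{-3/4},\qquad|b_j|\le1/16,\qquad\|v\|\le N^{8/5}.
$$
It is convex, and it is compact in the topology of coordinatewise convergence. To $\xi\in\mathcal X$ we attach points $s_k$ as follows. For the two indices $k$ with $j_k=j$, the numbers $s_k-j$ are the two roots of $u^2-a_ju+b_j$. Their moduli are at most $1/2$. For $n>N^2$, we put $s_n:=\tilde s_n+v_n/t_n=t_n+o(1)$. Define $B$ by \eqref{QB}.

\begin{lem}\label{lem:B}
For large $N$, uniformly in $\xi\in\mathcal X$ and $s\in\Sigma$,
\begin{equation}\label{B1}
|B(s)|\le1+o(1),\qquad|dB/ds|\le C/|s|,
\end{equation}
and the branch $\ln B=\sum_kh_k$ satisfies
\begin{equation}\label{B2}
\bigl\|\{t_n\ln B(s_n)\}_{n>N^2}\bigr\|\le\frac{9\pi}8\|v\|+CN^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
All $s_k$ and $\tilde s_k$ lie within a fixed distance of $[0,\infty)$. For such $t$, $s\in\Sigma$ and large $N$, we have $\re(1+t^3/s^3)\ge1/2$ and $|s^3+t^3|\ge cd$, where $d:=|s|^3+|t|^3$. Hence
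\begin{equation}\label{dl}
|\partial_t\ell|\le C|t|^2/d,\qquad|\partial_t^2\ell|\le C|t|/d,\qquad|\partial_s\partial_t\ell|\le C|s|^2|t|^2/d^2.
\end{equation}
Write $B=B_1B_2B_3$ according to the ranges $k\le8N$, $8N<k\le N^2$, and $k>N^2$.

\emph{The factor $B_1$.} Put $\chi:=(N/\re s)^3\in(0,1]$. For $|t|\le9N$, we have $|\ell|\le C\chi$, $|\partial_t\ell|\le C\chi/N$, and $|\partial_s\ell|\le C\chi/|s|$. Therefore
\begin{equation}\label{lnB1}
|\ln B_1|\le CN\chi\le CN^4/|s|^3,\qquad|d\ln B_1/ds|\le CN\chi/|s|.
\end{equation}
In the sum for $\ln B_1$, replace $s$ by $\re s$, $\overline{s_k}$ by $N+k/2$, and $\overline{\tilde s_k}$ by $k$. Then replace the sum by an integral. The total error is $O(\chi)$, so
$$
\ln B_1=N\Bigl(2\int_1^5\psi\,du-\int_0^8\psi\,du\Bigr)+O(\chi),\qquad\psi(u):=\ln(1+\chi u^3).
$$
Since $\psi$ is nonnegative and increasing, the bracket is at most
$$
\int_1^3\psi\,du-\int_7^8\psi\,du\le\psi(2)+\psi(3)-\psi(7)\le\ln\frac{1+251\chi}{1+343\chi}\le-\frac\chi4.
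$$
For large $N$, we conclude that
$$
|B_1|\le e^{-N\chi/5}\le1,\qquad|dB_1/ds|\le CN\chi e^{-N\chi/5}/|s|\le C/|s|.
$$

\emph{The factor $B_2$.} Consider a block $6l<k\le6l+6$. By \eqref{block} and the bound on $a_j$, the sum of $s_k-\tilde s_k$ over the block is $O(l^{-3/4})$. Expand $\ell(s,\cdot)$ to first order at $t=6l$ and use \eqref{dl}. The sum of $h_k$ over the block is then $O\bigl(l^{5/4}/(|s|^3+l^3)\bigr)$. Summation over $l$ gives
\begin{equation}\label{lnB2}
|\ln B_2|\le C\min\bigl(|s|^{-3/4},\,N^{9/2}|s|^{-3}\bigr).
\end{equation}

\emph{The factor $B_3$.} By \eqref{dl}, $|\ln B_3|\le C\sum_{k>N^2}k^{-2}|v_k|\le CN^{-3}\|v\|=o(1)$.

Since $|s_k-\tilde s_k|\le C$ for $k>8N$, the last bound in \eqref{dl} gives
$$
|d\ln(B_2B_3)/ds|\le C\sum_k\frac{|s|^2k^2}{(|s|^3+k^3)^2}\le\frac C{|s|}.
$$
These estimates prove \eqref{B1}. By \eqref{lnB1} and \eqref{lnB2}, the contribution of $B_1B_2$ to \eqref{B2} is at most $CN^{9/2}\|\{n^{-2}\}_{n>N^2}\|\le CN^{3/2}$. The contribution of $B_3$ is bounded by Lemma~\ref{lem:key}.
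\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For large $N$, we define a map $\xi\mapsto\xi^+$ of $\mathcal X$ into itself.

Let $j\in\mathcal J$. On the circle $|s-j|=1/4$, we have $|4\sin^2\pi s|\ge2$. By \eqref{B1}, the function $\varphi(s):=4\sin^2\pi s-B(j)^3$ satisfies $|\varphi|\ge1/2$ on this circle and has exactly two zeros inside it. By symmetry, their sum is $2j$. By \eqref{Q1} and \eqref{B1}, $(Q-B^3)/\varphi=1+O(j^{-1}\ln j)$ on the circle. So $Q-B^3$ also has exactly two zeros $j+u_1$, $j+u_2$ inside, counted with multiplicity, and
$$
u_1+u_2=-\frac1{2\pi\ii}\oint_{|s-j|=1/4}\ln\frac{Q-B^3}{\varphi}\,ds=O(j^{-1}\ln j).
$$
Put $a_j^+:=u_1+u_2$ and $b_j^+:=u_1u_2$. Then $|a_j^+|\le j^{-3/4}$ and $|b_j^+|\le1/16$.

Let $n>N^2$. By \eqref{B2}, $\ln B(s_n)=O(N^{-2/5})$. The function $4\sin^2\pi s-1$ has the single zero $t_n$ in the disk $D_n=\{|s-t_n|\le1/12\}$, and its derivative there is $2\sqrt3\,\pi>3.4\,\pi$. By \eqref{Q1} and Rouch\'e's theorem, the equation $Q(s)=B(s_n)^3$ has exactly one root $s_n^+$ in $D_n$, and $s_n^+=t_n+o(1)$. By Cauchy's estimates,
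$$
3.4\,\pi\,|s_n^+-\tilde s_n|\le|Q(s_n^+)-Q(\tilde s_n)|\le(3+o(1))|\ln B(s_n)|+|Q(\tilde s_n)-1|.
$$
Put $v_n^+:=t_n(s_n^+-\tilde s_n)$. By \eqref{Q2} and \eqref{B2},
$$
\|v^+\|\le\frac{3.375+o(1)}{3.4}\,N^{8/5}+CN^{3/2}\le N^{8/5}
$$
for large $N$. Thus $\xi^+\in\mathcal X$.

The map is continuous. Indeed, each pair of factors of $B$ with $j_k=j$ depends continuously on $(a_j,b_j)$. The tail of the product converges uniformly on $\mathcal X\times\Sigma$ by the Cauchy--Schwarz inequality. So $B$ depends continuously on $\xi$, locally uniformly in $s$. By the argument principle, so does each coordinate of $\xi^+$. The Schauder--Tychonoff theorem now provides a fixed point.

For this fixed point, put $\la_k:=\Lambda(s_k)$. Since $v\in l_2$, we have $\{(\la_k-\tilde\la_k)/k\}\in l_2$, which gives condition~1 of Theorem~\ref{thm:nsc}. Since $s_k\in\Sigma$, we have $\re\la_k<0$, which gives condition~2. Each $s_k$ is a zero of $Q-B^3$ of order at least the number of its occurrences in $\{s_k\}$, and $\Lambda$ is univalent in $\Sigma$. So \eqref{fix} gives condition~3. By Theorem~\ref{thm:nsc}, some pair $(p_N,q_N)\in\W_2$ has the spectra $\{\la_k\}$ and $\{\mu_n\}$.

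This works for every sufficiently large multiple $N$ of $6$, and all eigenvalues of $\mathcal L(p_N,q_N)$ satisfy $|\la_k|\ge(\nu N)^3$. On the other hand, by \eqref{loc}, $\min_k|\la_k|$ is bounded on each set $\|(p,q)\|\le R$. Hence $\|(p_N,q_N)\|\to\infty$, which completes the proof.
\end{proof}

\end{document}
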